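\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{asswlog}[thm]{Assumption w.l.o.g.}
\newtheorem{claim}[thm]{Claim}
\newtheorem{consequence}[thm]{Consequence}
\newtheorem{setting}[thm]{Setting}
\numberwithin{equation}{thm}

\newcommand{\sA}{\mathscr{A}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sS}{\mathscr{S}}
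\newcommand{\sT}{\mathscr{T}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sEnd}{\mathscr{E}\!\mathit{nd}}
\newcommand{\sHom}{\mathscr{H}\!\mathit{om}}
\newcommand{\what}{\widehat}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\rank}{rank}

\title{Projectively flat Higgs structures on klt varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the projective klt varieties whose cotangent sheaf carries a
semistable Higgs field and satisfies equality in the Bogomolov--Gieseker
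inequality. No assumption is made on the shape of the Higgs field, on the
polarisation, or on the sign of the canonical class. Up to quasi-\'etale covers,
these are the Abelian varieties, their products with curves of higher genus, and
the products of an elliptic curve with a ball quotient or a maximal Kuga fibre
space. We solve the same problem for arbitrary extensions of the structure sheaf
by the cotangent sheaf. The characterisations of torus quotients, of ball
quotients and of quotients of projective space by Chern class equalities thereby
become cases of one classification.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Uniformisation through Chern class equalities}

Let $X$ be a complex projective manifold of dimension $n$ with an ample divisor
$H$. Simpson \cite{Sim88, Sim92} showed that every $H$-semistable Higgs bundle
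$(\sE,\theta)$ of rank $r$ satisfies
\[
  \frac{r-1}{2r}\cdot c_1(\sE)^2\cdot[H]^{n-2}\le c_2(\sE)\cdot[H]^{n-2},
\]
and that in the case of equality $(\sE,\theta)$ gives rise to a representation
$\pi_1(X)\to\PGL(r,\bC)$. Three uniformisation theorems describe this case for
particular Higgs bundles built from $\Omega^1_X$. All three are known for klt
varieties.
\begin{itemize}
\item If $\sE=\Omega^1_X$ and $\theta=0$, then $X$ is a torus quotient. This is
  due to Jahnke--Radloff \cite{JR13} for manifolds, and to
  Greb--Kebekus--Peternell \cite{GKP21} in general.
\item If $H=K_X$, if $\sE=\Omega^1_X\oplus\sO_X$ and if $\theta$ is the
  \emph{tautological} field $(\xi,a)\mapsto(0,1)\otimes\xi$, then $X$ is a ball
  quotient, \cite{Yau77, Sim88, GKPT20}.
\item If $-K_X$ is nef, if $\sE$ is the extension of $\sO_X$ by $\Omega^1_X$
  with class $c_1(X)$ and if $\theta=0$, then $X$ is a quotient of $\bP^n$ or of
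  an Abelian variety, \cite{GKP22}.
\end{itemize}
Each of these results prescribes the Higgs field. They leave open the question
behind them: for which varieties does $\Omega^1_X$, or an extension of $\sO_X$
by $\Omega^1_X$, come from \emph{some} projective local system? For an arbitrary
Higgs field the bundle itself may be unstable, and there is no evident link
between the representation and the geometry of $X$. This paper answers the
question, up to quasi-\'etale covers.

\subsection{Main result of this paper}

One class of varieties in the answer does not occur in the list above. We call an
Abelian group scheme $f\colon Y\to C$ of positive relative dimension over a
projective curve of genus at least two a \emph{maximal Kuga fibre space} if the
Kodaira--Spencer map
\[
  f_*\Omega^1_{Y/C}\to R^1f_*\sO_Y\otimes\Omega^1_C
\]
is an isomorphism. The basic examples are the universal families of Abelian
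surfaces with quaternionic multiplication over compact Shimura curves.
Viehweg and Zuo \cite{VZ04} describe all such families.

\begin{thm}[Higgs fields on the cotangent sheaf]\label{thm:A}
  Let $X$ be a projective klt variety of dimension $n\ge2$, with an ample
  divisor $H$. Assume that $\Omega^{[1]}_X$ admits a Higgs field that makes it
  an $H$-semistable Higgs sheaf, and that
  \begin{equation}\label{eq:BG}
    \frac{n-1}{2n}\cdot\what c_1\bigl(\Omega^{[1]}_X\bigr)^2\cdot[H]^{n-2}
    =\what c_2\bigl(\Omega^{[1]}_X\bigr)\cdot[H]^{n-2}.
  \end{equation}
  Then $X$ has a quasi-\'etale cover that is one of the following.
  \begin{enumerate}
  \item An Abelian variety.
  \item The product of an Abelian variety and a curve of genus at least two.
  \item The product of an elliptic curve and a smooth ball quotient.
  \item The product of an elliptic curve and a maximal Kuga fibre space.
  \end{enumerate}
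  Conversely, every variety in this list satisfies the assumptions, for every
  $H$.
\end{thm}

In the last three cases the cotangent bundle has positive degree and a trivial
quotient, so it is unstable as a vector bundle. For $\theta=0$ we thus get back
the main theorem of \cite{GKP21}.

\subsection{Extensions of the cotangent sheaf}

For sheaves of rank $n+1$, Equation~\eqref{eq:BG} is replaced by the
Miyaoka--Yau equality. In the following result the extension class, the Higgs
field and the polarisation are all arbitrary.

\begin{thm}[Higgs fields on extensions]\label{thm:B}
  Let $X$ be a projective klt variety of dimension $n\ge2$, with an ample
  divisor $H$ and an exact sequence
  \[
    0\to\Omega^{[1]}_X\to\sE\to\sO_X\to0.
  \]
  Assume that $\sE$ admits a Higgs field that makes it an $H$-semistable Higgs
  sheaf, and that
  \begin{equation}\label{eq:MY}
    \frac{n}{2(n+1)}\cdot\what c_1\bigl(\Omega^{[1]}_X\bigr)^2\cdot[H]^{n-2}
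    =\what c_2\bigl(\Omega^{[1]}_X\bigr)\cdot[H]^{n-2}.
  \end{equation}
  Then $X$ has a quasi-\'etale cover that is one of the following.
  \begin{enumerate}
  \item The projective space $\bP^n$.
  \item An Abelian variety.
  \item The product of an Abelian variety and a curve of genus at least two.
  \item A smooth ball quotient.
  \item A maximal Kuga fibre space.
  \end{enumerate}
  Conversely, every variety in this list satisfies the assumptions, for a
  suitable extension and every $H$.
\end{thm}

Theorem~\ref{thm:B} contains the second and third uniformisation theorems quoted
above. We do not claim independent proofs of the known cases: our argument uses
the nonabelian Hodge theory of \cite{GKPT19a, GKPT20} and the classification of
minimal varieties with vanishing second Chern class.

\subsection{Relation to earlier work}

Jahnke and Radloff \cite{JR15} met Kuga fibre spaces in their classification of
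projective manifolds with a flat projective structure. There the local system
comes with a developing map, which is not available here.

Minimal varieties with extremal Chern classes have been classified by
Iwai--Matsumura \cite{IM22}, Iwai--Matsumura--M\"uller \cite{IMM24} and M\"uller
\cite{Mul26}. For numerical dimension $\nu\ge2$, the last paper shows that the
equality $2(\nu+1)\what c_2=\nu\,\what c_1^{\,2}$ characterises quotients of
products of Abelian varieties and ball quotients. For a sheaf of rank $r$, our
equality reads $2r\,\what c_2=(r-1)\,\what c_1^{\,2}$. It is not extremal in that
sense unless $r=\nu+1$. Proving that $\nu\ge2$ forces $r=\nu+1$ is one of the two
main points of this paper. The other is to single out the maximal Kuga fibre
spaces among all Abelian group schemes over curves, each of which satisfies
\eqref{eq:BG} and \eqref{eq:MY}.

\subsection{Strategy of proof}

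We prove both theorems together. The first half of the argument, in
Section~\ref{sec:proof}, shows that a cover of $X$ is $\bP^n$ or an Abelian group
scheme. The idea of proving abundance through a Shafarevich map is taken from
\cite{JR13, GKP21}. The singularities are handled by an inequality between
multiplicities and intersection numbers along rational curves,
Claim~\ref{claim:mult}.

The second half, in Section~\ref{sec:schemes}, shows that Higgs fields on Abelian
group schemes are rigid. Over a curve, the restriction of $\theta$ to a fibre
satisfies commutation relations with the Kodaira--Spencer class. These produce an
invariant subsheaf of rank two, and semistability then reverses the Arakelov
inequality. Over a base of higher dimension, we compare the positivity of a top
Hodge bundle with the negativity of the Kodaira--Spencer kernel. This shows that
the tautological field must occur as a component of $\theta$.

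\section{Conventions, notation, and standard facts}

\subsection{Global conventions}

We work over $\bC$ and use the terminology of \cite{KM98}. A \emph{cover} is a
finite surjective morphism of normal varieties. It is \emph{quasi-\'etale} if it
is \'etale in codimension one. A variety is \emph{maximally quasi-\'etale} if all
its quasi-\'etale covers are \'etale. Every projective klt variety has a
quasi-\'etale cover with this property, \cite[Thm.~1.5]{GKP16}. We write
$\Omega^{[1]}_X$ for the reflexive hull of $\Omega^1_X$, and $\what c_i$ for the
$\bQ$-Chern classes of \cite[Sect.~3]{GKPT19b}. \emph{Bogomolov--Sommese
vanishing} is the statement that on a projective manifold, an invertible subsheaf
of $\Omega^p$ has Kodaira dimension at most $p$.

\subsection{Higgs sheaves}

A \emph{Higgs field} on a reflexive sheaf $\sE$ is a morphism
$\theta\colon\sE\to\sE\otimes\Omega^1$, defined over $X_\reg$, with
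$\theta\wedge\theta=0$. Semistability is tested on $\theta$-invariant subsheaves
over $X_\reg$. By passing to saturations, it can equally be tested on subsheaves
that are invariant at the general point. Semistability is preserved by
quasi-\'etale pull-back and by reflexive tensor operations. For the latter,
restrict to complete intersection curves, \cite[Sect.~6]{GKPT19a}, and use
\cite[Cor.~3.8]{Sim92}.

We call a Higgs bundle on a projective manifold $T$ \emph{flat} if, for some
ample $H$, it is $H$-semistable with
$\ch_1\cdot[H]^{\dim T-1}=\ch_2\cdot[H]^{\dim T-2}=0$.

\begin{fact}[{\cite[Thm.~2, Cor.~3.10 and Lem.~3.11]{Sim92}}]\label{fact:Simpson}
  Flat Higgs bundles on $T$ form a tensor category that is equivalent to the
  category of local systems, compatibly with pull-backs and with fibres at a
  base point. Polystable objects correspond to semisimple ones. Flat Higgs
  bundles have vanishing rational Chern classes and are semistable for every
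  polarisation. A reflexive Higgs sheaf on $T$ that satisfies the conditions
  above is locally free. \qed
\end{fact}

\begin{fact}[{\cite[Thm.~1.2 and Sect.~6]{GKPT20}, \cite[Sect.~3]{GKPT19a}}]\label{fact:klt}
  Let $X$ be an $n$-dimensional, projective, maximally quasi-\'etale klt
  variety. Let $\sG$ be a reflexive sheaf, locally free on $X_\reg$, with an
  $H$-semistable Higgs field and with
  $\what\ch_1(\sG)\cdot[H]^{n-1}=\what\ch_2(\sG)\cdot[H]^{n-2}=0$. Then $\sG$ is
  locally free. Its pull-back to a resolution is the flat Higgs bundle attached
  to the pull-back of a local system on $X$. \qed
\end{fact}

\subsection{Abundance}

We use two known cases of the abundance conjecture.

\begin{fact}[{\cite{IMM24}, and \cite{IM22} for manifolds}]\label{fact:c2}
  Let $X$ be a projective klt variety of dimension $n\ge2$ with $K_X$ nef and
  $[K_X]^2\cdot[H]^{n-2}=\what c_2(\Omega^{[1]}_X)\cdot[H]^{n-2}=0$ for an ample
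  $H$. Then $K_X$ is semiample. A quasi-\'etale cover of $X$ is an Abelian
  variety, or an Abelian group scheme over a curve of genus at least two. \qed
\end{fact}

\begin{fact}[{\cite[Prop.~2.9]{GKP21}}]\label{fact:abundance}
  Let $X$ be a projective klt variety with $K_X$ nef. Assume that there is an
  almost holomorphic fibration from $X$ onto a positive-dimensional manifold of
  general type, whose general fibre lies in $X_\reg$ and has semiample canonical
  bundle. Then $K_X$ is semiample. \qed
\end{fact}

\subsection{Abelian group schemes}\label{ssec:ags}

Let $f\colon X\to B$ be an Abelian group scheme, where $X$ and $B$ are projective
manifolds. We allow relative dimension zero. Writing $\sF:=f_*\Omega^1_{X/B}$, we
have an exact sequence
\[
  0\to f^*\Omega^1_B\to\Omega^1_X\to f^*\sF\to0.
\]
Its connecting morphism is the Kodaira--Spencer map
$\kappa\colon\sF\to R^1f_*\sO_X\otimes\Omega^1_B$. The bundle
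$\sH:=\sF\oplus R^1f_*\sO_X$ with Higgs field $\kappa$ is the polystable flat
Higgs bundle attached to $R^1f_*\bC$. A polarisation identifies $R^1f_*\sO_X$
with $\sF^*$, so that $2\ch_2(\sF)=\ch_2(\sH)=0$. If $\kappa=0$, then the moduli
map is constant and $X$ becomes a product after a finite \'etale base change.

\subsection{Unipotent bundles}\label{ssec:unipotent}

A bundle on an Abelian variety $Z$ is \emph{unipotent} if it is an iterated
extension of copies of $\sO_Z$. Such a bundle has the form $Z\times E$, with
Dolbeault operator $\bar\partial+\sum d\bar z_j\,\Phi_j$ for commuting nilpotent
endomorphisms $\Phi_j$ of the vector space $E$. Its Dolbeault cohomology is
computed by constant forms. Both assertions follow together by induction on the
rank, from the case of $\sO_Z$. We regard the $\Phi_j$ as a linear map
$\Phi\colon H^1(Z,\sO_Z)^*\to\End(E)$. In particular, the holomorphic sections of
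any tensor product of unipotent bundles and their duals are the constant tensors
that are annihilated by all $\Phi(\varphi)$.

\section{Projective flatness}

\subsection{Projectively flat Higgs bundles}

\begin{defn}
  A Higgs bundle $(\sE,\theta)$ on a projective manifold is \emph{projectively
  flat} if $(\sEnd\,\sE,\ad\theta)$ is flat. Its \emph{slope class} is
  $\lambda:=c_1(\sE)/\rank\sE$.
\end{defn}

A projectively flat Higgs bundle of rank $r$ is semistable for every
polarisation, and so are its pull-backs to projective manifolds. It satisfies
$\ch_2(\sE)=r\lambda^2/2$ in rational cohomology. By Fact~\ref{fact:Simpson}, the
algebra $\sEnd\,\sE$ corresponds to a local system of matrix algebras, that is,
to a representation $\rho$ of the fundamental group in $\PGL(r,\bC)$. We call
$\rho$ the \emph{monodromy}.

\begin{lem}[Invariant subspaces]\label{lem:Morita}
  Let $(\sE,\theta)$ be projectively flat, with slope class $\lambda$ and
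  monodromy $\rho$.
  \begin{enumerate}
  \item If $\rho$ is trivial, then $\sE\cong\sL^{\oplus r}$ for a line bundle
    $\sL$, and $\theta$ is scalar.
  \item Every non-zero $\rho$-invariant subspace $U\subseteq\bC^r$ defines a
    projectively flat Higgs subbundle $\sV\subseteq\sE$ of rank $\dim U$ and
    slope class $\lambda$. Its monodromy is the induced representation in
    $\PGL(U)$. The construction preserves inclusions.
  \end{enumerate}
\end{lem}
\begin{proof}
  If $\rho$ is trivial, then $\sEnd\,\sE$ has a global system of matrix units
  that commute with $\theta$. This gives (1).

  For (2), the right ideal $\Hom(\bC^r,U)$ corresponds to a flat Higgs subbundle
  $\sI\subseteq\sEnd\,\sE$ that is a right ideal. Hence $\sI=\sHom(\sE,\sV)$ for
  a subbundle $\sV$. Since $\sI$ is stable under $\ad\theta$ and under right
  multiplication with $\theta$, it is stable under left multiplication. So $\sV$
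  is $\theta$-invariant. The equation $c_1(\sI)=0$ determines its slope class.
  Finally, $\sEnd\,\sV$ is the quotient of $\sI$ by
  $\{a\in\sI\mid a\cdot\sI=0\}$, and therefore corresponds to $\End(U)$.
\end{proof}

\subsection{Positivity}

The following two statements are variants of the positivity of Hodge bundles and
of the negativity of Kodaira--Spencer kernels, cf.~\cite{Zuo00}.

\begin{lem}\label{lem:psef}
  Let $(\sG,\theta)$ be a projectively flat Higgs bundle with slope class
  $\lambda$.
  \begin{enumerate}
  \item If $(\sQ,0)$ is a torsion-free Higgs quotient of rank $q$, then
    $c_1(\sQ)-q\lambda$ is pseudo-effective.
  \item If $(\sN,0)$ is a Higgs subsheaf of rank $q$, then $q\lambda-c_1(\sN)$
    is pseudo-effective.
  \end{enumerate}
\end{lem}
\begin{proof}
  Let $T$ be the normalisation of a curve through a general point. The pull-back
  of $\bigwedge^q\sG$ to $T$ is a semistable Higgs bundle of slope
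  $q\lambda\cdot T$. It has a non-zero Higgs morphism to the pull-back of
  $(\det\sQ,0)$. Hence $(c_1(\sQ)-q\lambda)\cdot T\ge0$, and (1) follows from
  \cite[Thm.~0.2]{BDPP13}. For (2), use $\det\sN\to\bigwedge^q\sG$ instead.
\end{proof}

\begin{prop}[The top Hodge piece]\label{prop:top}
  Let $(\sW,\theta)$ be a projectively flat Higgs bundle with ample slope class
  $\lambda$, on a projective manifold of dimension $k\ge2$. Then there is a
  saturated subsheaf $0\ne\sA\subseteq\sW$ all of whose non-zero torsion-free
  quotients have big determinant.
\end{prop}
\begin{proof}
  By \cite[Thm.~5.5 and Cor.~5.7]{Lan14}, which extends a construction of
  Simpson, there is a filtration
  $\sW=\sW^0\supseteq\dots\supseteq\sW^w\supsetneq0$ with
  $\theta(\sW^i)\subseteq\sW^{i-1}\otimes\Omega^1$, whose graded Higgs sheaf is
  torsion-free and semistable. Set $\sA:=\sW^w$, which is reflexive. Let $\sG$
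  be the reflexive hull of the graded sheaf.

  The graded sheaf has the Chern classes of $\sW$, and taking the reflexive hull
  does not increase $c_2\cdot\lambda^{k-2}$. So $\sG$ satisfies equality in the
  Bogomolov--Gieseker inequality. By Fact~\ref{fact:Simpson}, $\sEnd\,\sG$ is
  locally free and flat. Lemma~\ref{lem:local} below shows that $\sG$ is locally
  free. The Higgs field of $\sG$ lowers the grading, so $(\sA,0)$ is a Higgs
  quotient of $\sG$. Now apply Lemma~\ref{lem:psef}.
\end{proof}

\begin{lem}[Local structure]\label{lem:local}
  Let $\sE$ be a reflexive sheaf of rank $r$ on a normal variety. If
  $\sEnd\,\sE$ is locally free, then $\sE\cong\sL^{\oplus r}$ locally in the
  analytic topology, with $\sL$ reflexive of rank one.
\end{lem}
\begin{proof}
  The natural map
  $\sEnd\,\sE\otimes(\sEnd\,\sE)^{\mathrm{op}}\to\sEnd(\sEnd\,\sE)$ is a
  morphism of locally free sheaves that is an isomorphism in codimension one,
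  hence everywhere. So $\sEnd\,\sE$ is an Azumaya algebra. It is locally a matrix
  algebra, and the matrix units decompose $\sE$.
\end{proof}

\section{Higgs fields on Abelian group schemes}\label{sec:schemes}

This section proves the classification for Abelian group schemes. We keep the
notation of Section~\ref{ssec:ags}.

\begin{setting}\label{set:scheme}
  Let $f\colon X\to B$ be an Abelian group scheme of relative dimension $d$
  between projective manifolds, and write $k:=\dim B$. Let $m\in\{0,1\}$, let
  \[
    0\to\Omega^1_X\to\sE\to\sO_X^{\oplus m}\to0
  \]
  be exact, and write $r:=\rank\sE=k+d+m$. Let $\theta$ be a Higgs field that
  makes $\sE$ semistable with respect to an ample divisor.
\end{setting}

\subsection{Group schemes over curves}

\begin{prop}\label{prop:curve}
  In Setting~\ref{set:scheme}, assume that $B$ is a curve of genus $g\ge2$ and
  that $\kappa\ne0$. If $m=1$, then $X$ is a maximal Kuga fibre space. If $m=0$,
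  then $X$ is isogenous to the product of an elliptic curve and a maximal Kuga
  fibre space.
\end{prop}

The proof uses a piece of linear algebra.

\begin{lem}\label{lem:rankone}
  Let $\vartheta$ be an endomorphism of a finite-dimensional vector space $E$.
  Let $R=\sigma\otimes x$ be an endomorphism of rank one, where $\sigma\in E^*$
  and $x\in E$. Write $a$ and $b$ for the dimensions of the spans of the
  $\vartheta^ix$ and of the $\sigma\circ\vartheta^i$, for $i\ge0$. If
  $(\ad\vartheta)^NR=0$, then $a+b\le N+1$.
\end{lem}
\begin{proof}
  The tensor product of the two spans is a subspace of $\End(E)$. It is
  isomorphic to $\bC[y,z]/(p(y),q(z))$ with $\deg p=a$ and $\deg q=b$, in such a
  way that $R$ becomes $1$ and $\ad\vartheta$ becomes multiplication by $y-z$.
  As $y-z$ is nilpotent, all roots of $p$ and $q$ coincide. After a translation,
  $p=y^a$ and $q=z^b$. Then $(y-z)^{a+b-2}\ne0$.
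\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:curve}]
  Let $Z$ be a general fibre, and let $t$ be a coordinate on $B$ near $f(Z)$.
  The bundle $\sE|_Z$ is unipotent. We describe it by a pair $(E,\Phi)$ as in
  Section~\ref{ssec:unipotent}. The subbundles
  $f^*\Omega^1_B\subset\Omega^1_X\subseteq\sE$ give subspaces
  $\bC\,dt\subset E_0\subseteq E$, and $\Phi$ acts by zero on the successive
  quotients. Up to sign, $\Phi(\varphi)$ acts on $E_0$ as $\varphi\circ\kappa$.

  \smallskip\noindent\emph{Commutation relations.}
  Choose a basis $dt,\eta_1,\dots,\eta_d$ of $E_0$ and write
  $\Phi(\varphi)\eta_i=u_i(\varphi)\,dt$. The section $\theta|_Z$ of
  $(\sEnd\,\sE\otimes\Omega^1_X)|_Z$ is a constant tensor,
  \[
    \theta|_Z=\vartheta\otimes dt+\sum\vartheta_i\otimes\eta_i.
  \]
  The endomorphisms $\vartheta,\vartheta_1,\dots,\vartheta_d$ commute because
  $\theta\wedge\theta=0$. The tensor is annihilated by $\Phi(\varphi)$, which
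  means that
  \[
    [\Phi(\varphi),\vartheta_i]=0\quad\text{and}\quad
    [\vartheta,\Phi(\varphi)]=\sum u_i(\varphi)\,\vartheta_i.
  \]
  It follows that for all $\varphi$ and $\varphi'$,
  \begin{equation}\label{eq:ad}
    (\ad\vartheta)^2\,\Phi(\varphi)=0\quad\text{and}\quad
    (\ad\vartheta)^3\bigl(\Phi(\varphi)\Phi(\varphi')\bigr)=0.
  \end{equation}

  \smallskip\noindent\emph{An invariant subspace.}
  Set $e:=\vartheta(dt)$. We claim that all $\vartheta_i$ preserve $\bC\,dt$,
  and that $\vartheta$ preserves the span of $dt$ and $e$.

  Suppose first that some $\Phi(\varphi)$ has image $\bC\,dt$. The $\vartheta_i$
  commute with $\Phi(\varphi)$ and preserve this image.
  Lemma~\ref{lem:rankone} with $N=2$ gives $a\le2$, which is the claim. Since
  $\kappa\ne0$, this settles the case $m=0$.

  Now let $m=1$. The extension class lies in
  $H^1(X,\Omega^1_X)\subseteq H^2(X,\bC)$, so it induces a flat section of
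  $\bigwedge^2R^1f_*\bC$ of type $(1,1)$. Contraction with this section is a
  morphism of Higgs bundles $\gamma\colon\sH^*\to\sH$, which maps
  $(R^1f_*\sO_X)^*$ to $\sF$ and $\sF^*$ to $R^1f_*\sO_X$. Up to sign,
  $\Phi(\varphi)$ sends the generator of $E/E_0$ to
  $\gamma(\varphi)\in E_0/\bC\,dt$. There are two cases.
  \begin{itemize}
  \item Assume $\kappa\circ\gamma=0$. By polystability, $\sH^*$ is the direct
    sum of $\ker\gamma$ and a Higgs bundle isomorphic to the image of $\gamma$.
    The second summand has zero Higgs field. So the Higgs field does not vanish
    on $\ker\gamma$, and there is a $\varphi$ with $\gamma(\varphi)=0$ and
    $\varphi\circ\kappa\ne0$. Then $\Phi(\varphi)$ has image $\bC\,dt$, and we
    conclude as above.
  \item Assume $\kappa\circ\gamma\ne0$. Then some product
    $\Phi(\varphi)\Phi(\varphi')$ equals $\sigma\otimes dt$, where
    $\ker\sigma=E_0$. The $\vartheta_i$ commute with this product, so they
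    preserve $\bC\,dt$ and $E_0$. Since $K_X$ has positive degree, the slope of
    $\Omega^1_X$ exceeds that of $\sE$. Hence $\Omega^1_X$ is not
    $\theta$-invariant, and $\vartheta$ does not preserve $E_0$. In
    Lemma~\ref{lem:rankone} we thus have $b\ge2$ and $N=3$, so again $a\le2$.
  \end{itemize}
  The claim follows. As the $\vartheta_i$ commute with $\vartheta$, they also
  preserve the span of $dt$ and $e$.

  \smallskip\noindent\emph{Slopes.}
  By the first part of the claim, the morphism
  $f^*\Omega^1_B\to(\sE/f^*\Omega^1_B)\otimes\Omega^1_X$ induced by $\theta$
  takes values in $(\sE/f^*\Omega^1_B)\otimes f^*\Omega^1_B$. It is therefore a
  global section $\bar e$ of $\sE/f^*\Omega^1_B$, which restricts to the class
  of $e$ on $Z$. By the second part, the preimage $\sS\subseteq\sE$ of
  $\sO_X\cdot\bar e$ is generically $\theta$-invariant. We have
  $c_1(\sS)=f^*K_B$ and $c_1(\sE)=f^*(K_B+c_1(\sF))$.

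  Recall the Arakelov inequality
  \begin{equation}\label{eq:Arakelov}
    \deg\sF\le(g-1)\cdot\rank\kappa\le(g-1)\cdot d.
  \end{equation}
  It holds because the Higgs subsheaves $\sF\oplus\kappa(\sF\otimes\sT_B)$ and
  $\ker\kappa$ of $\sH$ have non-positive degree. If $\bar e=0$, then $\sS$ has
  rank one, and semistability gives $\deg\sF\ge(r-1)(2g-2)$. This contradicts
  \eqref{eq:Arakelov}. So $\bar e\ne0$, the sheaf $\sS$ has rank two, and
  semistability gives
  \begin{equation}\label{eq:reverse}
    \deg\sF\ge(g-1)(r-2)=(g-1)(d+m-1).
  \end{equation}

  If $m=1$, then \eqref{eq:Arakelov} and \eqref{eq:reverse} show that $\kappa$
  is an injective map between bundles of the same rank and degree. It is thus an
  isomorphism.

  If $m=0$, write $\Phi(\varphi)=u\otimes dt$ and evaluate the first equation in
  \eqref{eq:ad} on $dt$. This gives $2u(e)\cdot e\in\bC\,dt$, so $u(e)=0$ for
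  all $\varphi$. In other words, $\bar e$ is a non-zero section of
  $\ker\kappa\subseteq\sF$. By Fact~\ref{fact:Simpson}, the local system
  $R^1f_*\bC$ has a non-zero global section. By the theorem of the fixed part
  \cite[Sect.~4]{Del71} and Poincar\'e reducibility, $X$ is isogenous to
  $A\times Y$, with $A$ an Abelian variety of positive dimension and $Y\to B$ an
  Abelian group scheme. Inequalities \eqref{eq:Arakelov} and \eqref{eq:reverse}
  now force $\rank\kappa=d-1$ and $\deg\sF=(g-1)(d-1)$. Hence $\dim A=1$, and
  the Kodaira--Spencer map of $Y$ is an isomorphism as before.
\end{proof}

\subsection{Group schemes over bases of higher dimension}

\begin{prop}\label{prop:higher}
  In Setting~\ref{set:scheme}, assume that $k\ge2$, that $B$ contains no
  rational curves, and that $L:=(K_B+c_1(\sF))/r$ is ample. Assume that
  $(\sE,\theta)$ is projectively flat, and that the Zariski closure $G$ of its
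  monodromy is connected. Then $B$ is a ball quotient and $d+m=1$.
\end{prop}

The proof takes the rest of this section. The assumptions are stable under finite
\'etale base change. The slope class of $\sE$ is $f^*L$.

\begin{claim}[Descent]\label{claim:descent}
  There is a projectively flat Higgs bundle $(\sW,\theta_\sW)$ on $B$ with slope
  class $L$, such that $\sW$ is a non-zero saturated subsheaf of $f_*\sE$.
\end{claim}
\begin{proof}
  Choose a minimal non-zero $G$-invariant subspace $U\subseteq\bC^r$, and let
  $\sV\subseteq\sE$ be the subbundle given by Lemma~\ref{lem:Morita}. The image
  of $G$ in $\PGL(U)$ is connected and irreducible. It is therefore semisimple
  with trivial centre, and has no non-trivial normal Abelian subgroup. The
  fundamental group of a fibre $Z$ is Abelian and normal in $\pi_1(X)$, so it
  maps trivially to $\PGL(U)$.

  By Lemma~\ref{lem:Morita}, we have $\sV|_Z\cong\sL^{\oplus\dim U}$ with $\sL$
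  numerically trivial, and the induced Higgs field on $Z$ is scalar. As a
  subsheaf of the unipotent bundle $\sE|_Z$, the line bundle $\sL$ has a
  non-zero map to $\sO_Z$. So $\sL$ is trivial. This holds for all fibres, and
  hence $\sV=f^*\sW$ for the bundle $\sW:=f_*\sV$.

  The trace-free part of $\theta|_\sV$ takes values in
  $\sV\otimes f^*\Omega^1_B$ and descends to a Higgs field $\theta_\sW$.
  Restriction to the zero section shows that $(\sW,\theta_\sW)$ is projectively
  flat with slope class $L$. Finally, $f_*\sE/\sW\subseteq f_*(\sE/\sV)$ is
  torsion-free.
\end{proof}

Set $\sK:=f_*\sE/\Omega^1_B$. There is an exact sequence
\begin{equation}\label{eq:K}
  0\to\ker\kappa\to\sK\to\sO_B^{\oplus m}.
\end{equation}
Lemma~\ref{lem:psef}, applied to $\sH$ and to $\sO_B$, yields the following.

\begin{consequence}\label{cons:neg}
  For every subsheaf $\sN\subseteq\sK$, the class $-c_1(\sN)$ is
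  pseudo-effective.
\end{consequence}

\begin{claim}[The cotangent bundle of the base]\label{claim:base}
  The sheaf $\sW$ contains $\Omega^1_B$, and $K_B$ is ample. The restricted
  holonomy group of the K\"ahler--Einstein metric of $B$ acts irreducibly.
\end{claim}
\begin{proof}
  Let $\sA\subseteq\sW$ be as in Proposition~\ref{prop:top}. If its image in
  $\sK$ were non-zero, it would have big determinant, contrary to
  Consequence~\ref{cons:neg}. So $\sA\subseteq\Omega^1_B$. Since $\det\sA$ is
  big, Bogomolov--Sommese vanishing gives $\rank\sA=k$. As $\sA$ is saturated in
  $f_*\sE$, we find $\sA=\Omega^1_B$.

  In particular $K_B$ is big. Write $K_B\sim_\bQ A+D$ with $A$ ample and $D$
  effective. For small $\varepsilon>0$ the pair $(B,\varepsilon D)$ is klt.
  There are no rational curves, so $K_B+\varepsilon D$ is nef by the cone
  theorem. Hence
  $(1+\varepsilon)K_B\sim_\bQ\varepsilon A+(K_B+\varepsilon D)$ is ample.

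  The K\"ahler--Einstein metric has no flat de Rham factor. If there were
  several factors, then $\Omega^1_B$ would have a proper direct summand after a
  finite \'etale base change. The first paragraph applies to that base change.
  The summand is a quotient of $\sA$ and so has big determinant. This
  contradicts Bogomolov--Sommese vanishing.
\end{proof}

From now on, slopes $\mu$ on $B$ are taken with respect to $K_B$. Set
$\sN:=\sW/\Omega^1_B\subseteq\sK$. If $\sN$ were zero, then
$2k\,c_2(B)=(k-1)\,c_1(B)^2$, which violates the Miyaoka--Yau inequality. So
$\rank\sW\ge k+1$, and Consequence~\ref{cons:neg} gives
\begin{equation}\label{eq:muW}
  \mu(\sW)=\frac{[K_B]^k+c_1(\sN)\cdot[K_B]^{k-1}}{\rank\sW}
  \le\frac{[K_B]^k}{k+1}.
\end{equation}

\begin{claim}[The tautological component]\label{claim:taut}
  There is a non-zero section $e\in H^0(B,\sN)$ such that the morphism
  $\Omega^1_B\to\sN\otimes\Omega^1_B$ induced by $\theta_\sW$ is
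  $\xi\mapsto e\otimes\xi$.
\end{claim}
\begin{proof}
  View the morphism as a map $\tau\colon\sEnd\,\Omega^1_B\to\sN$. By
  \eqref{eq:muW} we have $\mu(\Omega^1_B)>\mu(\sW)$. So $\Omega^1_B$ is not
  invariant, and $\tau\ne0$. It remains to show that $\tau$ vanishes on
  trace-free endomorphisms.

  Decompose the bundle of trace-free endomorphisms into irreducible parallel
  summands. These are Hermite--Einstein and stable of degree zero. Suppose that
  $\tau$ is non-zero on a summand $\sP$. By \eqref{eq:K}, there is then a
  non-zero Higgs morphism from $(\sP,0)$ to $(\sO_B,0)$ or to a stable summand
  of $\sH$. Source and target are stable of degree zero, so this is an
  isomorphism. Hence $\ch_2(\sP)=0$, and the Hermite--Einstein metric on $\sP$
  is flat, \cite[Chap.~IV, \S4]{Kob87}. The restricted holonomy group thus
  commutes with a non-zero trace-free endomorphism. By Schur's lemma, this
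  contradicts Claim~\ref{claim:base}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:higher}]
  Let $\sW_1\subseteq\sW$ be the preimage of $\sO_B\cdot e$. Near a general
  point, lift $e$ to a section $\tilde e$ of $\sW$, and let $\beta$ be the class
  of $\theta_\sW(\tilde e)$ in $(\sW/\sW_1)\otimes\Omega^1_B$. Apply the
  equation $\theta_\sW\wedge\theta_\sW=0$ to a one-form $\xi$ and reduce modulo
  $\sW_1$. Claim~\ref{claim:taut} then gives $\beta\wedge\xi=0$. Since $\xi$ is
  arbitrary and $k\ge2$, we get $\beta=0$.

  So $\sW_1$ is generically invariant, of slope $[K_B]^k/(k+1)$. Semistability
  forces equality in \eqref{eq:muW}. The torsion-free sheaf $\sN$ therefore has
  rank one and degree zero. It has a non-zero section, so $\sN\cong\sO_B$. It
  follows that $K_B\equiv(k+1)L$ and
  \[
    \ch_2(\Omega^1_B)=\ch_2(\sW)=\tfrac{k+1}{2}\,L^2.
  \]
  This is the Miyaoka--Yau equality, so $B$ is a ball quotient, \cite{Yau77}.
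  Finally, recall that $\ch_2(\sF)=0$. Therefore
  \[
    \tfrac r2\,f^*L^2=\ch_2(\sE)=f^*\ch_2(\Omega^1_B)=\tfrac{k+1}{2}\,f^*L^2.
  \]
  As $L$ is ample and $k\ge2$, we conclude that $r=k+1$, that is, $d+m=1$.
\end{proof}

\section{Proof of Theorems~\ref{thm:A} and \ref{thm:B}: classification}\label{sec:proof}

Set $m:=0$ and $\sE:=\Omega^{[1]}_X$ in the situation of Theorem~\ref{thm:A}, and
$m:=1$ in that of Theorem~\ref{thm:B}. Write $r:=n+m$, and let $\theta$ be the
given Higgs field. The extension is locally split, so $\sE$ is reflexive and has
the $\bQ$-Chern classes of $\Omega^{[1]}_X$. Equations~\eqref{eq:BG} and
\eqref{eq:MY} both say that $\what\ch_2(\sEnd\,\sE)\cdot[H]^{n-2}=0$. The
assumptions pass to quasi-\'etale covers, and we replace $X$ by such covers
freely.

\subsection*{Step 1: Simplification}

We may assume that $X$ is maximally quasi-\'etale. By Fact~\ref{fact:klt}, the
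sheaf $\sEnd\,\sE$ is locally free and corresponds to a local system of matrix
algebras on $X$. Let $\rho\colon\pi_1(X)\to\PGL(r,\bC)$ be its monodromy, and let
$G$ be the Zariski closure of the image. Using Selberg's lemma, we can arrange
the following after an \'etale cover. Both properties persist under further
\'etale covers.

\begin{asswlog}\label{ass:conn}
  The group $G$ is connected, and the image of $\pi_1(X)$ in $G/\Rad(G)$ is
  torsion-free.
\end{asswlog}

\begin{claim}[Singularities]\label{claim:sing}
  If $m=0$, then $X$ has isolated quotient singularities. If $m=1$, then $X$ is
  smooth.
\end{claim}
\begin{proof}
  Locally, $\sE\cong\sL^{\oplus r}$ by Lemma~\ref{lem:local}. For $m=0$, apply
  \cite[Prop.~4.1]{GKP21}: a klt space with $\Omega^{[1]}\cong\sL^{\oplus n}$
  has isolated cyclic quotient singularities. For $m=1$, one of the summands
  $\sL$ surjects onto $\sO_X$ near a given point and is thus free. So $\sE$ and
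  $\Omega^{[1]}_X$ are locally free, and $X$ is smooth by the klt case of the
  Lipman--Zariski conjecture, \cite[Thm.~6.1]{GKKP11}.
\end{proof}

In particular, $X$ is $\bQ$-factorial. Let $\cX\to X$ be the associated smooth
Deligne--Mumford stack, which is isomorphic to $X$ over $X_\reg$. The pair
$(\sE,\theta)$ extends to a Higgs bundle on $\cX$, for which we use the same
letters. The stack has a finite cover by a scheme, \cite[Prop.~2.6]{Vis89}.
Together with Facts~\ref{fact:Simpson} and \ref{fact:klt}, this gives the
following.

\begin{consequence}\label{cons:test}
  Let $Z\subseteq X$ be a subvariety of positive dimension. Then there is a
  projective manifold $T$ with a morphism $h\colon T\to\cX$ that induces a
  generically finite surjection $T\to Z$. The Higgs bundle $h^*(\sE,\theta)$ is
  projectively flat. Its slope class is $h^*K_X/r$, and its monodromy is the
  pull-back of $\rho$.
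\end{consequence}

\subsection*{Step 2: Rational curves and minimality}

\begin{claim}[Multiplicities along rational curves]\label{claim:mult}
  Let $C\subset X$ be a rational curve. If an effective divisor $D$ has
  multiplicity $j$ at the general point of $C$, then
  \[
    D\cdot C\ge-\frac jr\,K_X\cdot C.
  \]
\end{claim}
\begin{proof}
  Choose $h\colon T\to\cX$ for $C$ as in Consequence~\ref{cons:test}. The map
  $T\to X$ factors through $\bP^1$, so the monodromy is trivial. By
  Lemma~\ref{lem:Morita}, we have $h^*\sE\cong\sL^{\oplus r}$ with
  $\deg\sL=K_X\cdot T/r$. On $\cX$ the divisor $D$ is Cartier, and by
  semicontinuity it has multiplicity at least $j$ at every point of $h(T)$. The
  $j$-th Taylor coefficient of its equation is then a non-zero morphism
  \[
    h^*\sO_\cX(-D)\to\operatorname{Sym}^jh^*\Omega^1_\cX
    \subseteq\operatorname{Sym}^j\bigl(\sL^{\oplus r}\bigr).
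  \]
  Hence $-D\cdot T\le j\deg\sL$.
\end{proof}

\begin{claim}[Minimality]\label{claim:nef}
  Either $K_X$ is nef, or $m=1$ and $X\cong\bP^n$.
\end{claim}
\begin{proof}
  Suppose that $K_X$ is not nef. Let $X\to Y$ be the contraction of an extremal
  ray, spanned by a rational curve $C$ with $K_X\cdot C<0$. If $\dim Y>0$, pull
  back an effective Cartier divisor through the image of $C$. The resulting
  divisor $D$ contains $C$ and has $D\cdot C=0$, contrary to
  Claim~\ref{claim:mult}.

  So $-K_X$ is ample, and $X$ is simply connected, \cite{Tak00}. Then
  $\sEnd\,\sE$ is a trivial matrix algebra, and $\sE\cong\sO_X(M)^{\oplus r}$
  for a Weil divisor $M$ with $rM\sim K_X$. If $m=1$, then $\sT_X$ is a quotient
  of the ample bundle $\sE^*$, and $X\cong\bP^n$ by \cite{Mor79}. If $m=0$, we
  argue as in \cite[Thm.~4.4]{GKP21}. The divisor $M-K_X$ is ample, so
  Kawamata--Viehweg vanishing gives $H^1(X,\Omega^{[1]}_X)=0$. But the class of
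  $H$ in this group restricts non-trivially to a curve in $X_\reg$.
\end{proof}

From now on we assume that $K_X$ is nef.

\begin{claim}\label{claim:norat}
  No rational curve is contained in $X_\reg$.
\end{claim}
\begin{proof}
  If $h\colon\bP^1\to X_\reg$ is non-constant, then
  $h^*\sE\cong\sO(a)^{\oplus r}$ with $a\ge0$. If $m=1$, the surjection onto
  $\sO$ forces $a=0$, and $h^*\Omega^1_X$ is trivial. In either case there is no
  non-zero map $h^*\Omega^1_X\to\Omega^1_{\bP^1}$, a contradiction.
\end{proof}

\subsection*{Step 3: Numerical dimension at most one}

Assume that $[K_X]^2\cdot[H]^{n-2}=0$. Then Fact~\ref{fact:c2} applies. After a
cover, $X$ is an Abelian variety or an Abelian group scheme over a curve of genus
at least two. In the second case, if $\kappa=0$, an \'etale cover is the product
of a curve and an Abelian variety. If $\kappa\ne0$, we apply
Proposition~\ref{prop:curve}. Since isogenies are \'etale, the classification
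follows in all these cases.

\begin{asswlog}\label{ass:nu}
  The numerical dimension of $K_X$ is at least two.
\end{asswlog}

\subsection*{Step 4: The Shafarevich map and abundance}

\begin{claim}[Solvable monodromy]\label{claim:solv}
  Let $Z\subseteq X$ be a subvariety of dimension at least two. If the image of
  $\pi_1(Z)$ under $\rho$ is virtually solvable, then
  $[K_X]^2\cdot[H]^{\dim Z-2}\cdot Z=0$.
\end{claim}
\begin{proof}
  Choose $h\colon T\to\cX$ as in Consequence~\ref{cons:test}. After an \'etale
  cover of $T$, the monodromy fixes a complete flag. By Lemma~\ref{lem:Morita},
  the bundle $h^*\sE$ is then filtered with invertible quotients, all
  numerically equivalent to the nef class $h^*K_X/r$.

  If $m=1$, one of these quotients maps non-trivially to $\sO_T$, so
  $h^*K_X\equiv0$. If $m=0$, the differential $h^*\sE\to\Omega^1_T$ is non-zero.
  The first step of the filtration on which it does not vanish gives an
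  injection $\sL\to\Omega^1_T$ with $\sL\equiv h^*K_X/r$. On a general complete
  intersection surface $T'\subseteq T$, the induced map
  $\sL|_{T'}\to\Omega^1_{T'}$ is still non-zero. By Bogomolov--Sommese
  vanishing, the nef bundle $\sL|_{T'}$ is not big. So $h^*K_X$ has numerical
  dimension at most one.
\end{proof}

\begin{claim}[Abundance]
  The divisor $K_X$ is semiample.
\end{claim}
\begin{proof}
  Let $X\dashrightarrow S$ be the Shafarevich map of $\pi_1(X)\to G/\Rad(G)$,
  with $S$ smooth and projective, \cite[Thm.~3.6]{Kol95}. It is almost
  holomorphic with connected fibres. The fundamental group of a very general
  fibre $Z$ has finite image in $G/\Rad(G)$, hence virtually solvable image
  under $\rho$. By Claim~\ref{claim:solv} and Assumption~\ref{ass:nu}, the
  variety $S$ is not a point.

  The Shafarevich variety of a Zariski-dense representation in a semisimple
  group is of general type if the image is torsion-free, \cite{Zuo96} and
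  \cite[Sect.~6]{CCE15}. Applied to a resolution of $X$, this shows that $S$ is
  of general type.

  The fibre $Z$ avoids the finitely many singular points, and it is smooth with
  trivial normal bundle. So $K_Z$ is nef and $2r\,c_2(Z)=(r-1)\,c_1(Z)^2$. By
  Claim~\ref{claim:solv} and Fact~\ref{fact:c2}, the divisor $K_Z$ is semiample;
  for $\dim Z\le1$ this is clear. We conclude by Fact~\ref{fact:abundance}.
\end{proof}

\subsection*{Step 5: The Iitaka fibration}

Let $f\colon X\to B$ be the Iitaka fibration. Write $k:=\dim B\ge2$ and
$d:=n-k$.

\begin{claim}\label{claim:fnef}
  Every effective divisor on $X$ is $f$-nef. Consequently, the following holds.
  \begin{enumerate}
  \item No divisor on $X$ has an image of codimension at least two in $B$.
  \item Let $X\to Y'\to Y''$ be surjective morphisms of projective varieties
    over $B$. If $Y'\to Y''$ is generically finite, then it is finite.
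  \end{enumerate}
\end{claim}
\begin{proof}
  If an effective divisor $D$ is not $f$-nef, apply the relative cone theorem to
  the klt pair $(X,\varepsilon D)$. It yields a rational curve $C$ with
  $K_X\cdot C=0$ and $D\cdot C<0$, contrary to Claim~\ref{claim:mult}.

  For (1), restrict such a divisor to a general complete intersection of
  dimension $k$. The restriction is non-zero and effective. For the birational
  part of the Stein factorisation over $B$, it is exceptional and relatively
  nef. This contradicts the negativity lemma, \cite[Lem.~3.39]{KM98}.

  For (2), take ample divisors $A'$ and $A''$ on $Y'$ and $Y''$. A suitable
  multiple of the pull-back of $A''$, minus $A'$, is linearly equivalent to an
  effective divisor. This divisor is negative on every contracted curve. If
  there were such a curve, its pull-back to $X$ would not be $f$-nef.
\end{proof}

If $d=0$, then $f$ is an isomorphism and $K_X$ is ample. The Chern classes of
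$\sEnd\,\sE$ are numerically trivial, so
\[
  2r\cdot\what c_2\bigl(\Omega^{[1]}_X\bigr)\cdot[K_X]^{n-2}=(r-1)\cdot[K_X]^n.
\]
The Miyaoka--Yau inequality \cite[Thm.~1.1]{GKPT19b} then excludes $m=0$. So $X$
is smooth by Claim~\ref{claim:sing}, and we can go directly to Step~7. Until
then, assume that $d\ge1$.

\begin{claim}[Monodromy of the fibres]\label{claim:mono}
  After an \'etale cover of $X$, there is a dense open set $B^\circ\subseteq B$
  over which $f$ is smooth and has Abelian varieties as fibres. Moreover, the
  local system on $X^\circ:=f^{-1}(B^\circ)$ formed by the first integral
  homology of the fibres extends to $X$, and it is trivial modulo $3$.
\end{claim}
\begin{proof}
  Let $C\subset B$ be a general complete intersection curve. Since $k\ge2$, the
  preimage $X_C$ is smooth and contained in $X_\reg$. Its normal bundle and the
  class $c_1(X)|_{X_C}$ are pulled back from $C$, and $c_2(X)|_{X_C}$ is a
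  multiple of $c_1(X)^2|_{X_C}$. So $c_1(X_C)^2=c_2(X_C)=0$, while $K_{X_C}$ is
  the pull-back of an ample $\bQ$-divisor. By Fact~\ref{fact:c2}, there is an
  \'etale cover $X'_C\to X_C$ that is an Abelian group scheme over a curve. Its
  fibres have trivial canonical class and are thus contracted by $f$.

  In particular, the general fibre $Z$ of $f$ is an \'etale quotient of an
  Abelian variety. Let $\Lambda\subseteq\pi_1(Z)$ be the lattice of
  translations. This is a characteristic subgroup, and the finite group
  $\pi_1(Z)/\Lambda$ acts faithfully on it. Choose $B^\circ$ smooth and so small
  that $X^\circ\to B^\circ$ is smooth and has a finite \'etale multisection.
  Then $\pi_1(Z)$ injects into $\pi_1(X^\circ)$ as a normal subgroup.
  Conjugation gives a representation
  $\ell\colon\pi_1(X^\circ)\to\GL(\Lambda)$.

  Let $D$ be a divisorial component of $X\setminus X^\circ$. By
  Claim~\ref{claim:fnef}, it dominates a divisor in $B$, so $X_C$ meets $D$
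  transversally at a general point. A meridian of $D$ can therefore be drawn in
  $X_C$. It lifts to $X'_C$, where it lies in the preimage of a small punctured
  disc. This preimage is homeomorphic to the product of a torus and a punctured
  disc. The meridian thus commutes with a subgroup of finite index in
  $\pi_1(Z)$, and so it lies in $\ker\ell$. It follows that $\ell$ factors
  through $\pi_1(X_\reg)$.

  Now pass to the cover of $X$ defined by the kernel of $\ell$ modulo $3$, which
  is \'etale. The kernel of $\GL(\Lambda)\to\GL(\Lambda/3\Lambda)$ is
  torsion-free. Hence the new general fibre has fundamental group $\Lambda$ and
  is an Abelian variety. For the same reason, $\ell$ is now trivial on the
  finite local fundamental groups of the singular points, and so it factors
  through $\pi_1(X)$.
\end{proof}

\subsection*{Step 6: Abelian group schemes}

The following argument is a variant of Koll\'ar's, \cite[Sects.~5--6]{Kol93}.

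\begin{claim}\label{claim:scheme}
  An \'etale cover of $X$ is an Abelian group scheme over a projective manifold
  that is finite over $B$.
\end{claim}
\begin{proof}
  The family $X^\circ\to B^\circ$ is a torsor under an Abelian group scheme
  $P^\circ\to B^\circ$, which is polarised by $H$ and has a level three
  structure. We obtain a morphism from $X^\circ$ to the corresponding fine
  moduli space $\mathcal M$, a free quotient of the Siegel domain. By
  Claim~\ref{claim:mono}, this morphism lifts to a map from the preimage of
  $X^\circ$ in the universal cover of $X$ to the Siegel domain. The domain is
  bounded, so the lift extends by Riemann's theorem. We get a morphism
  $X\to\mathcal M$.

  The image of $X$ in $B\times\mathcal M$ is birational to $B$. By
  Claim~\ref{claim:fnef} it is finite over the normal variety $B$, hence
  isomorphic to it. So $P^\circ$ extends to an Abelian group scheme $P\to B$.

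  Shrink $B^\circ$ and choose a finite \'etale multisection
  $\Sigma\subset X^\circ$, of degree $N$. Define
  \[
    \psi\colon X^\circ\to P^\circ,\qquad
    x\mapsto\sum_{s\in\Sigma,\ f(s)=f(x)}(x-s).
  \]
  Then $\psi(x+p)=\psi(x)+Np$. Since $X$ is klt and the fibres of $P\to B$
  contain no rational curves, $\psi$ extends to a morphism $X\to P$,
  \cite[Cor.~1.5]{HM07}. It is finite by Claim~\ref{claim:fnef}. The action
  $P\times_BX\dashrightarrow X$ has normal source, and its composition with the
  finite map $\psi$ is a morphism. So the action is itself a morphism.

  Consider the fibre product $X':=\{(x,p)\in X\times_BP\mid\psi(x)=Np\}$, which
  is finite and \'etale over $X$. Let $B'\subset X$ be the scheme-theoretic
  preimage of the zero section under $\psi$. It is finite over $B$. The map
  \[
    X'\to B'\times_BP,\qquad(x,p)\mapsto(x-p,\,p)
  \]
  is an isomorphism, so $X'$ is an Abelian group scheme over $B'$. The singular
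  locus of $X'$ is finite, and it is a union of fibres of dimension $d\ge1$.
  Hence $X'$ and $B'$ are smooth. Any connected component of $X'$ is a cover as
  required.
\end{proof}

\subsection*{Step 7: End of proof}

We may now assume that $f\colon X\to B$ is an Abelian group scheme of relative
dimension $d\ge0$ over a projective manifold of dimension $k\ge2$, and that
$K_X$ is the pull-back of an ample divisor. By Claim~\ref{claim:norat}, the zero
section contains no rational curves. In view of Assumption~\ref{ass:conn},
Proposition~\ref{prop:higher} applies. It shows that $B$ is a ball quotient and
that $d+m=1$.

If $m=1$, then $X=B$. If $m=0$, then $X$ is a smooth family of elliptic curves
with a section over a projective base. Its $j$-invariant is constant, so it
becomes a product after a finite \'etale base change. \qed

\section{Proof of Theorems~\ref{thm:A} and \ref{thm:B}: existence}

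It remains to exhibit projectively flat Higgs bundles of the required form. These
are semistable for every polarisation and satisfy the Chern class equality. Note
that every semistable Higgs bundle on a curve is projectively flat.

\subsection*{Projective space and Abelian varieties}

On $\bP^n$, take the Euler sequence, where $\sE=\sO(-1)^{\oplus(n+1)}$. On an
Abelian variety, take the trivial bundle. In both cases, set $\theta=0$.

\subsection*{Products with a curve}

Let $X=C\times A$, where $C$ has genus at least two and $A$ is Abelian. Then
$\Omega^1_X\oplus\sO_X^{\oplus m}$ is the pull-back of
$\sL_0\oplus\dots\oplus\sL_{r-1}$, where $\sL_0=\Omega^1_C$ and the other
summands are trivial. Choose a one-form $\alpha\ne0$, and a quadratic
differential $q$ with a simple zero at which $\alpha$ does not vanish. Define a
Higgs field by maps $\sL_i\to\sL_{i+1}\otimes\Omega^1_C$, with indices modulo
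$r$: the identity for $i=0$, multiplication by $q$ for $i=r-1$, and
multiplication by $\alpha$ otherwise. Its characteristic polynomial is
$x^r-q\alpha^{r-2}$, which is irreducible by Eisenstein's criterion. There are
thus no invariant subsheaves of intermediate rank, and the Higgs bundle is
stable. Now pull back to $X$.

\subsection*{Ball quotients and Kuga fibre spaces}

Equip $\Omega^1_Y\oplus\sO_Y$ with the tautological field. If $Y$ is a smooth
ball quotient, this Higgs bundle is projectively flat, \cite[Sect.~9]{Sim88}.

If $f\colon Y\to C$ is a maximal Kuga fibre space over a curve of genus $g$, it
is an extension of $(f^*\sF,0)$ by the pull-back of the tautological Higgs bundle
$\Omega^1_C\oplus\sO_C$. The latter is stable of slope $g-1$. Since $\kappa$ is
an isomorphism, $\sF$ also has slope $g-1$. It is semistable: for a subsheaf
$\sF'\subseteq\sF$, the Higgs subsheaf $\sF'\oplus\kappa(\sF'\otimes\sT_C)$ of
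$\sH$ has degree $2\deg\sF'-(2g-2)\rank\sF'\le0$. So $\Omega^1_Y\oplus\sO_Y$ is
an extension of semistable Higgs bundles of equal slope, and it satisfies
$c_1^2=c_2=0$. It is therefore projectively flat.

In both cases, the cotangent bundle of the product of $Y$ with an elliptic curve
is the pull-back of $\Omega^1_Y\oplus\sO_Y$. This gives the remaining examples in
Theorem~\ref{thm:A}. \qed

\begin{thebibliography}{GKPT19b}

\bibitem[BDPP13]{BDPP13} S.~Boucksom, J.-P.~Demailly, M.~P\u aun and
  Th.~Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold
  and varieties of negative Kodaira dimension}, J. Algebraic Geom. 22 (2013).

\bibitem[CCE15]{CCE15} F.~Campana, B.~Claudon and Ph.~Eyssidieux,
  \emph{Repr\'esentations lin\'eaires des groupes k\"ahl\'eriens: factorisations
  et conjecture de Shafarevich lin\'eaire}, Compos. Math. 151 (2015).

\bibitem[Del71]{Del71} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math.
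  IH\'ES 40 (1971).

\bibitem[GKKP11]{GKKP11} D.~Greb, S.~Kebekus, S.~Kov\'acs and Th.~Peternell,
  \emph{Differential forms on log canonical spaces}, Publ. Math. IH\'ES 114
  (2011).

\bibitem[GKP16]{GKP16} D.~Greb, S.~Kebekus and Th.~Peternell, \emph{\'Etale
  fundamental groups of Kawamata log terminal spaces, flat sheaves, and
  quotients of abelian varieties}, Duke Math. J. 165 (2016).

\bibitem[GKP21]{GKP21} D.~Greb, S.~Kebekus and Th.~Peternell, \emph{Projectively
  flat klt varieties}, J. \'Ec. polytech. Math. 8 (2021). Numbering as in
  arXiv:2010.06878v1.

\bibitem[GKP22]{GKP22} D.~Greb, S.~Kebekus and Th.~Peternell, \emph{Projective
  flatness over klt spaces and uniformisation of varieties with nef
  anti-canonical divisor}, J. Algebraic Geom. 31 (2022).

\bibitem[GKPT19a]{GKPT19a} D.~Greb, S.~Kebekus, Th.~Peternell and B.~Taji,
  \emph{Nonabelian Hodge theory for klt spaces and descent theorems for vector
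  bundles}, Compos. Math. 155 (2019).

\bibitem[GKPT19b]{GKPT19b} D.~Greb, S.~Kebekus, Th.~Peternell and B.~Taji,
  \emph{The Miyaoka--Yau inequality and uniformisation of canonical models},
  Ann. Sci. \'Ec. Norm. Sup\'er. 52 (2019).

\bibitem[GKPT20]{GKPT20} D.~Greb, S.~Kebekus, Th.~Peternell and B.~Taji,
  \emph{Harmonic metrics on Higgs sheaves and uniformization of varieties of
  general type}, Math. Ann. 378 (2020).

\bibitem[HM07]{HM07} C.~Hacon and J.~McKernan, \emph{On Shokurov's rational
  connectedness conjecture}, Duke Math. J. 138 (2007).

\bibitem[IM22]{IM22} M.~Iwai and S.~Matsumura, \emph{Abundance theorem for
  minimal compact K\"ahler manifolds with vanishing second Chern class},
  preprint (2022).

\bibitem[IMM24]{IMM24} M.~Iwai, S.~Matsumura and N.~M\"uller, \emph{Minimal
  projective varieties satisfying Miyaoka's equality}, arXiv:2404.07568.

\bibitem[JR13]{JR13} P.~Jahnke and I.~Radloff, \emph{Semistability of restricted
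  tangent bundles and a question of I.~Biswas}, Internat. J. Math. 24 (2013).

\bibitem[JR15]{JR15} P.~Jahnke and I.~Radloff, \emph{Projective uniformization,
  extremal Chern classes and quaternionic Shimura curves}, Math. Ann. 363
  (2015).

\bibitem[Kob87]{Kob87} S.~Kobayashi, \emph{Differential geometry of complex
  vector bundles}, Princeton Univ. Press, 1987.

\bibitem[Kol93]{Kol93} J.~Koll\'ar, \emph{Shafarevich maps and plurigenera of
  algebraic varieties}, Invent. Math. 113 (1993).

\bibitem[Kol95]{Kol95} J.~Koll\'ar, \emph{Shafarevich maps and automorphic
  forms}, Princeton Univ. Press, 1995.

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of
  algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[Lan14]{Lan14} A.~Langer, \emph{Semistable modules over Lie algebroids
  in positive characteristic}, Doc. Math. 19 (2014).

\bibitem[Mor79]{Mor79} S.~Mori, \emph{Projective manifolds with ample tangent
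  bundles}, Ann. of Math. 110 (1979).

\bibitem[M\"ul26]{Mul26} N.~M\"uller, \emph{Inequalities of Miyaoka--Yau type \&
  uniformisation of varieties of intermediate Kodaira dimension},
  arXiv:2601.15138.

\bibitem[Sim88]{Sim88} C.~Simpson, \emph{Constructing variations of Hodge
  structure using Yang--Mills theory and applications to uniformization},
  J. Amer. Math. Soc. 1 (1988).

\bibitem[Sim92]{Sim92} C.~Simpson, \emph{Higgs bundles and local systems}, Publ.
  Math. IH\'ES 75 (1992).

\bibitem[Tak00]{Tak00} S.~Takayama, \emph{Simple connectedness of weak Fano
  varieties}, J. Algebraic Geom. 9 (2000).

\bibitem[VZ04]{VZ04} E.~Viehweg and K.~Zuo, \emph{A characterization of certain
  Shimura curves in the moduli stack of abelian varieties}, J. Differential
  Geom. 66 (2004).

\bibitem[Vis89]{Vis89} A.~Vistoli, \emph{Intersection theory on algebraic stacks
  and on their moduli spaces}, Invent. Math. 97 (1989).

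\bibitem[Yau77]{Yau77} S.-T.~Yau, \emph{Calabi's conjecture and some new results
  in algebraic geometry}, Proc. Nat. Acad. Sci. USA 74 (1977).

\bibitem[Zuo96]{Zuo96} K.~Zuo, \emph{Kodaira dimension and Chern hyperbolicity
  of the Shafarevich maps for representations of $\pi_1$ of compact K\"ahler
  manifolds}, J. Reine Angew. Math. 472 (1996).

\bibitem[Zuo00]{Zuo00} K.~Zuo, \emph{On the negativity of kernels of
  Kodaira--Spencer maps on Hodge bundles and applications}, Asian J. Math. 4
  (2000).

\end{thebibliography}

\end{document}
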